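\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

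\begin{document}

\title[A zero-one law for physical measures]{A zero-one law for physical measures\\ at the boundary of hyperbolic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study transitive attractors with a dominated splitting $E\oplus F$ in which $E$ is not expanded and $F$ is not contracted. If $E$ is contracted at a single point, then either one SRB measure describes Lebesgue almost every orbit, or almost every orbit concentrates on the set where $F$ is neutral. This replaces the Hausdorff dimension and volume expansion hypotheses in a theorem of Ara\'ujo and Tahzibi by a necessary and sufficient condition. We extend their stochastic stability to arbitrary $C^1$-small noise. We also construct a transitive attractor of this type, without contracting points, which has no physical measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a $C^{1+\alpha}$ diffeomorphism, $0<\alpha\le1$, of a Riemannian manifold $M$ with volume $m$. The \emph{empirical measures} of a point and the \emph{basin} of an invariant probability measure $\mu$ are
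\[
e_n(x)=\frac1n\sum_{j=0}^{n-1}\delta_{f^jx},\qquad B(\mu)=\{x: e_n(x)\to\mu\text{ weakly}^*\}.
\]
One calls $\mu$ \emph{physical} when $m(B(\mu))>0$. It is an \emph{SRB measure} when it has a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds. A transitive hyperbolic attractor has exactly one SRB measure, and almost every nearby point is in its basin.

Ara\'ujo and Tahzibi \cite{AT} extended this to certain maps at the boundary of hyperbolicity. They consider a transitive attractor with trapping region $U$ and a dominated splitting $E\oplus F$ such that
\begin{enumerate}
\item $\|Df|E\|\le1$ and $\|(Df|F)^{-1}\|\le1$ on $U$;
\item the sets $E_1$ and $F_1$ where equality holds meet every disk tangent to the cone around $E$, respectively $F$, in Hausdorff dimension less than one;
\item $|\det Df|F|>1$ on $F_1$.
\end{enumerate}
Their main theorem gives a physical measure with $\dim F$ positive exponents whose basin has full volume in $U$. They also prove that it is stable under isometric random perturbations.

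The later theory of dominated splittings has three relevant strands. First, measures satisfying the entropy formula exist in great generality \cite{CoYo,CCE,YC,CYZ}, but they need not be physical. Second, sets of points with nonuniformly hyperbolic behavior are covered by basins of SRB measures \cite{BV,ABV,ADLP,AP}. The most general statements of this kind that we know are due to Cao and Mi \cite[Theorem B]{CM} and to Bai, Lin and Tian \cite[Theorem B]{BLT}; they say nothing about the remaining points. Third, finitely many basins cover almost everything when all Gibbs $u$-states are assumed to have center exponents of definite signs \cite[Theorem A]{CM}. Stochastic stability is known under hypotheses of the last two kinds \cite{AAV,Mi}.

We prove a statement of a different nature. Under (1) and transitivity, contraction of $E$ at \emph{one point} and expansion of $F$ along a set of orbits of \emph{positive} volume force a single basin to have \emph{full} volume. The neutral sets may have any dimension, and there may be other, non-hyperbolic, SRB measures. We also show by an example that some hypothesis on $E$ has to remain.

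\subsection{Statement of the results}

Throughout, $U\subset M$ is open and relatively compact, $f$ is a $C^{1+\alpha}$ diffeomorphism from a neighborhood of $\overline U$ onto its image, and $f(\overline U)\subset U$. The attractor $\Lambda=\bigcap_{n\ge0}f^n(U)$ has a dominated splitting $E\oplus F$, of dimensions $d_E,d_F\ge1$. That is, the splitting is continuous and invariant, and $\|Df^n|E(x)\|\,\|(Df^n|F(x))^{-1}\|\le C\lambda^n$ for some $\lambda<1$. In place of (1) we assume the following.

\begin{itemize}
\item[(N)] The bundle $E$ extends to a continuous forward invariant bundle on $U$, and there is $K\ge1$ such that for all $n\ge0$
\[
\|Df^n|E(x)\|\le K\quad(x\in U),\qquad \|(Df^n|F(x))^{-1}\|\le K\quad(x\in\Lambda).
\]
\end{itemize}
The \emph{neutral sets} are the compact sets
\begin{align*}
N_E&=\{x\in\Lambda:\|Df^n|E(x)\|\ge1/K\text{ for all }n\ge0\},\\
N_F&=\{x\in\Lambda:\|(Df^n|F(x))^{-1}\|\ge1/K\text{ for all }n\ge0\}.
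\end{align*}
If $K=1$, then $N_E\ne\Lambda$ as soon as $\|Df|E(x)\|<1$ at one point of $\Lambda$. An \emph{$E$-curve} is a Lipschitz curve in $U$ tangent to $E$ almost everywhere. We write $\cE$ for the set of \emph{equilibrium states}: the invariant probability measures $\nu$ on $\Lambda$ such that
\[
h_\nu(f)=\int\varphi\,d\nu,\qquad\text{where }\varphi=\log|\det Df|F|.
\]

\begin{maintheorem}\label{thA}
Assume that \textup{(N)} holds and that $f|\Lambda$ is transitive. Assume also that $N_E\ne\Lambda$, or else that $\Lambda$ contains no nonconstant $E$-curve. Then exactly one of the following holds.
\begin{itemize}
\item[(a)] There is an ergodic SRB measure $\mu$, with $d_F$ positive exponents and support $\Lambda$, whose basin has full Lebesgue measure in $U$. It is hyperbolic if and only if $N_E\neq\Lambda$.
\item[(b)] For Lebesgue almost every $x\in U$, all accumulation points of $(e_n(x))$ are supported in $N_F$.
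\end{itemize}
If moreover $|\det Df|F|>1$ on $N_F$, and $N_F$ contains no $C^{1+\alpha}$ arc tangent to $F$, then \textup{(a)} holds and $\cE=\{\mu\}$.
\end{maintheorem}

So the conclusion of \cite{AT} holds \emph{if and only if} a set of orbits of positive volume leaves some neighborhood of $N_F$ with positive upper frequency.

\begin{remark}
Theorem \ref{thA} contains the main theorem of \cite{AT}. We read (1) as a condition on the invariant extension of $E$, which is how it is used in \cite[Section 4.1]{AT}. Then (N) holds with $K=1$, and $N_E\subset E_1$, $N_F\subset F_1$. Conditions (2) and (3) give the hypotheses on $N_F$. Condition (2) does allow $N_E=\Lambda$. In that case $F$ is uniformly expanded, so a short $E$-curve in $\Lambda$, whose iterates stay short, lies in a center-stable plaque \cite{HPS}. By (2) it is constant.
\end{remark}

\begin{remark}
Let $f$ be a transitive volume preserving diffeomorphism of $M=\Lambda$ satisfying (N), with $N_E\ne M$ and $N_F\ne M$. Birkhoff's theorem excludes (b). Hence \emph{one contracting point and one expanding point make volume ergodic and hyperbolic}.
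\end{remark}

The perturbations in the next result need not be isometric, independent, or smoother than $C^1$. For a sequence of maps $g=(g_1,g_2,\dots)$ we put $g^j=g_j\circ\dots\circ g_1$ and $e_n^g(x)=\frac1n\sum_{j<n}\delta_{g^jx}$.

\begin{maintheorem}\label{thB}
Assume \textup{(N)}. For every weak$^*$ open set $\cV\supset\cE$ there are $C,c>0$ and a $C^1$ neighborhood $\cU$ of $f$ such that every sequence $g$ in $\cU$ satisfies
\[
m\{x\in U: e^g_n(x)\notin\cV\}\le Ce^{-cn}\qquad(n\ge1).
\]
In particular, suppose that $\cE=\{\mu\}$. Let $\mu^\ep$ be absolutely continuous stationary measures on $U$ for random maps whose laws have supports converging to $f$ in the $C^1$ topology. Then $\mu^\ep\to\mu$.
\end{maintheorem}

The hypothesis on $E$ in Theorem \ref{thA} cannot be omitted.

\begin{maintheorem}\label{thC}
For every integer $r\ge2$ there is a transitive $C^r$ attractor satisfying \textup{(N)}, with $F$ one-dimensional and uniformly expanded, such that $(e_n(x))$ diverges for Lebesgue almost every $x\in U$. There is no physical measure, and neither \textup{(a)} nor \textup{(b)} holds.
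\end{maintheorem}

Crovisier, Yang and Zhang \cite[Theorem B]{CYZ} found a transitive partially hyperbolic map with divergent empirical measures. What is new in Theorem \ref{thC} is that the derivatives along $E$ are bounded. We do not know whether one can arrange $K=1$ for a smooth metric.

Section \ref{s:ex} gives examples and Section \ref{s:geom} contains the geometric lemmas. Theorem \ref{thB} is proved in Section \ref{s:stab}, Theorem \ref{thA} in Section \ref{s:eq} and Theorem \ref{thC} in Section \ref{s:cex}.

\section{Examples}\label{s:ex}

\begin{example}\label{ex1}
Take a solenoid over a degree two circle map which is expanding except at a fixed point, where it has the form $x+x|x|^\gamma$; compare \cite[Example 3]{AT}. Here (N) holds and $N_E=\emptyset$. Condition (3) fails, as it must when $d_F=1$ and $F_1\ne\emptyset$. By \cite{Th}, alternative (a) holds for $\gamma<1$ and (b) for $\gamma\ge1$.
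\end{example}

\begin{example}
Multiply Example \ref{ex1}, with $\gamma<1$, by a linear Anosov map of $\TT^2$. Now $N_F$ contains an invariant torus carrying a non-hyperbolic SRB measure, so (2) fails. Alternative (a) still holds.
\end{example}

\begin{example}
Take an automorphism of $\TT^3$ with eigenvalues $0<\lambda_1<\lambda_2<1<\lambda_3$. Deform it along the $\lambda_2$-lines in a small ball around a fixed point, keeping the derivative along these lines at most $1$ and making it equal to $1$ on a smaller ball. Ma\~n\'e's construction \cite{Ma}, applied to the inverse, yields a transitive map of this kind. The stable planes remain invariant and $Df$ is triangular on them, which gives (N). The set $N_E$ is a proper subset of $\TT^3$ but contains a segment of fixed points, which (2) does not allow.
\end{example}

\section{Curves along $E$ and disks along $F$}\label{s:geom}

We assume (N) until the end of Section \ref{s:eq}. A bounded number of initial iterates affects none of our statements, so we may replace $U$ by $f^k(U)$ and suppose that it is a small neighborhood of $\Lambda$. Every $E$-curve $\gamma$ satisfies
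\begin{equation}\label{eq:len}
\length(f^n\gamma)\le K\length(\gamma)\qquad(n\ge0).
\end{equation}

\subsection{Neutral sets and Lyapunov exponents}

By (N), the exponents along $E$ are nonpositive and those along $F$ are nonnegative. Thus $\int\varphi\,d\nu$ is the integrated sum of the positive exponents, and Ruelle's inequality reads $h_\nu(f)\le\int\varphi\,d\nu$. It follows that almost every ergodic component of an equilibrium state is an equilibrium state.

Let $\Omega$ be the set of $x\in U$ such that $\|Df^N|E(x)\|<1/K$ for some $N$. It is open, and $\Omega\cap\Lambda=\Lambda\setminus N_E$.

\begin{lemma}\label{l:exp}
For every compact $Q\subset\Omega$ there are $C>0$ and $\kappa<1$ such that
\[
\|Df^n|E(x)\|\le C\kappa^{\#\{0\le j<n\,:\,f^jx\in Q\}}\qquad(x\in U,\ n\ge0).
\]
An ergodic measure $\nu$ has only negative exponents along $E$ if and only if $\nu(N_E)<1$. It has only positive exponents along $F$ if and only if $\nu(N_F)<1$.
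\end{lemma}

\begin{proof}
There are $N_0$ and $\kappa_0<1$ such that each point of $Q$ satisfies $\|Df^N|E\|\le\kappa_0/K$ for some $N\le N_0$. Among $k$ visits to $Q$ before time $n$, we can select at least $k/N_0-1$ which are at least $N_0$ apart from each other and from $n$. Each selected visit, together with the stretch of orbit following it, contributes a factor at most $(\kappa_0/K)K$. This proves the inequality.

If $\nu(N_E)<1$, Birkhoff's theorem now gives negative exponents along $E$. The converse is clear, and the same argument applies to $F$.
\end{proof}

\subsection{Connecting curves}

\begin{lemma}\label{l:peano}
There is $C>0$, and for each $r>0$ there is $\delta>0$, with the following property. Let $W\subset\Lambda$ be a $C^1$ manifold of dimension $d_F$ tangent to $F$, in which the closed intrinsic ball of radius $r$ about $x$ is compact. Then every $z$ with $\dist(z,x)\le\delta$ is joined to a point of the open ball by an $E$-curve of length at most $C\dist(z,x)$.
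\end{lemma}

\begin{proof}
Use exponential coordinates $(u,v)\in E(x)\times F(x)$. Since $F$ is uniformly continuous, the ball contains a graph $u=\psi(v)$ of small slope over a disk whose size depends only on $r$. Put $P(u,v)=u-\psi(v)$. Near $x$, the restriction of $DP$ to $E$ is invertible with uniformly bounded inverse. So there is a continuous vector field $X$ tangent to $E$ such that $DP\cdot X$ equals the constant $-P(z)$, and $\|X\|\le C\dist(z,x)$. Peano's theorem gives an integral curve of $X$ starting at $z$. It reaches $\{P=0\}$ at time $1$.
\end{proof}

\subsection{Volume estimates}

Domination provides a thin continuous cone field $\cC$ around $F$, defined near $\overline U$, which is strictly invariant under $Df$ (use an adapted metric \cite{Go} to define it). Fix a small $\rho>0$. An \emph{$F$-disk} is a $C^1$ disk $D$ of dimension $d_F$ and diameter at most $\rho$ whose chords lie in the cone: $\exp_x^{-1}y\in\cC(x)$ for all $x,y\in D$. We write $m_D$ for its volume. Finitely many boxes, each smoothly foliated by $F$-disks, cover $U$.

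\begin{lemma}\label{l:vol}
There are $C>0$ and a $C^1$ neighborhood of $f$ such that every sequence $g$ in it has the following property. If $A$ is a subset of an $F$-disk $D$ and $\diam g^jA\le\rho$ for $0\le j\le n$, then
\[
m_D(A)\le C\,(\diam g^nA)^{d_F}\,\sup_{x\in A}|\det Dg^n|T_xD|^{-1}.
\]
\end{lemma}

\begin{proof}
If $\rho$ and the neighborhood are small, strict invariance shows that each $g_j$ takes chords in $\cC$ of length at most $\rho$ to chords in $\cC$. By induction all chords of $g^nA$ lie in $\cC$. So $g^nA$ is a uniformly Lipschitz graph over a subset of a $d_F$-plane, and its volume is at most $C(\diam g^nA)^{d_F}$. Now change variables.
\end{proof}

The next lemma is a form of Pesin's absolute continuity theorem. We include the proof because we need it also when $E$ has zero exponents.

\begin{lemma}\label{l:ac}
Let $W\subset\Lambda$ be an open $C^1$ disk of dimension $d_F$ tangent to $F$, and let $Y\subset W$ be a Borel set with $m_W(Y)=0$. Let $Y^s$ be the set of $z\in U$ for which there is $y\in Y$ such that $\dist(f^nz,f^ny)$ is at most $\rho/4$ for all $n\ge0$ and tends to zero exponentially. Then $m_D(Y^s)=0$ for every $F$-disk $D$, and $m(Y^s)=0$.
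\end{lemma}

\begin{proof}
Fix $C_0,c>0$. It suffices to treat the set $Z$ of those $z\in D$ which have a \emph{partner} $y\in Y$, meaning that $\dist(f^nz,f^ny)\le\min\{\rho/4,C_0e^{-cn}\}$ for all $n\ge0$.

In an adapted metric, the angles $\omega_n$ between $Df^n(T_zD)$ and $F(f^ny)$ satisfy $\omega_{n+1}\le\lambda'\omega_n+C\dist(f^nz,f^ny)^\alpha$ with $\lambda'<1$. So they decay exponentially. Writing $J_n=|\det Df^n|F|$, we obtain
\begin{equation}\label{eq:jac}
|\det Df^n|T_zD|\ge J_n(y)/C_1,
\end{equation}
where $C_1$ depends only on $C_0$ and $c$.

Let $G\supset Y$ be open in $W$. Let $Y_k$ be the set of $y\in Y$ whose closed intrinsic $1/k$-ball is a compact subset of $G$, and let $Z_k$ be the set of points with a partner in $Y_k$. Take $n$ large and put $r_n=e^{-cn}$. Choose a maximal $r_n$-separated set $\{f^ny_i\}\subset f^nY_k$ for the intrinsic metric of $f^nW$, and let $B_i\subset f^nW$ be the ball of radius $r_n$ about $f^ny_i$.

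By (N), all preimages of $B_i$ have radius at most $Kr_n$. Hence $f^{-n}B_i\subset G$. Since $F$ is H\"older continuous on $\Lambda$, the function $J_n$ varies by a factor at most $2$ on $f^{-n}B_i$. The balls of half the radius are disjoint, so
\[
\sum_i r_n^{d_F}/J_n(y_i)\le C\,m_W(G).
\]
Let $A_i$ be the set of $z\in Z_k$ with a partner in $f^{-n}B_i$. These sets cover $Z_k$. We have $\diam f^jA_i\le\rho/2+2Kr_n\le\rho$ for $j\le n$, and $\diam f^nA_i\le2(C_0+1)r_n$. By Lemma \ref{l:vol} and \eqref{eq:jac}, the outer measure of $Z_k$ is at most $C_2m_W(G)$, with $C_2$ independent of $k$ and $G$. Let $k\to\infty$ and then $m_W(G)\to0$ to get $m_D(Z)=0$.

Finally, $Y^s$ is analytic, hence Lebesgue measurable, and Fubini's theorem gives $m(Y^s)=0$.
\end{proof}

\section{Empirical measures and stochastic stability}\label{s:stab}

For a single map, estimates like the following go back to \cite{CCE,CYZ}. We check that the counting is uniform over sequences of nearby maps.

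\begin{proposition}\label{p:ld}
Let $\nu\notin\cE$ be a probability measure on $\overline U$. There are $C,c>0$, a neighborhood $\cW$ of $\nu$ and a $C^1$ neighborhood $\cU$ of $f$ such that $m\{x\in U:e_n^g(x)\in\cW\}\le Ce^{-cn}$ for all $n$ and all sequences $g$ in $\cU$.
\end{proposition}

\begin{proof}
If $\nu$ is not invariant, take a continuous $\psi$ with $\int(\psi\circ f-\psi)\,d\nu\ne0$. We have
\[
\Big|\int(\psi\circ f-\psi)\,de_n^g(x)\Big|\le\frac{2\|\psi\|_\infty}n+\sup_j\|\psi\circ f-\psi\circ g_j\|_\infty,
\]
so the set in question is empty for small $\cU,\cW$ and large $n$.

If $\nu$ is invariant, put $h=h_\nu(f)$ and $3\eta=\int\varphi\,d\nu-h>0$. Choose a finite partition $\xi$ of $\overline U$ with diameter less than $\rho$ and $\nu(\partial\xi)=0$. Choose $k$ and a strictly positive probability vector $p$ on the words of length $k$ in the alphabet $\xi$ such that
\[
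-\sum_w\nu[w]\log p(w)<k(h+\eta).
\]
Here $[w]$ is the set of points whose $f$-itinerary begins with $w$.

Let $\cU,\cW$ be small and $n$ large. Suppose that $e_n^g(x)\in\cW$, and let $a_0\dots a_n$ be the $g$-itinerary of $x$. Outside a closed neighborhood of the boundaries of the sets $[w]$, of arbitrarily small $\nu$-measure, itineraries of length $k$ are the same for $f$ and for any sequence in $\cU$. So each word $w$ occurs in $a_0\dots a_n$ with frequency close to $\nu[w]$, and
\[
-\sum_{j=0}^{n-k}\log p(a_j\dots a_{j+k-1})\le nk(h+\eta).
\]
For some residue class modulo $k$, the product of $p(a_j\dots a_{j+k-1})$ over $j$ in that class is therefore at least $e^{-n(h+\eta)}$. For a fixed class, the sum of this product over all words $a_0\dots a_n$ is at most $(\#\xi)^{2k}$. Thus at most $k(\#\xi)^{2k}e^{n(h+\eta)}$ itineraries occur.

Extend $\varphi$ continuously to $\overline U$. A fixed high iterate of $Df$ takes all $d_F$-planes in $\cC$ close to the bundle $F|\Lambda$, and so does any composition of the same length of maps in $\cU$. So for $x$ as above, lying in an $F$-disk $D$,
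\[
\log|\det Dg^n|T_xD|\ge n\Big(\int\varphi\,d\nu-\eta\Big)=n(h+2\eta).
\]
Applying Lemma \ref{l:vol} to each itinerary gives $m_D\{x:e_n^g(x)\in\cW\}\le Ce^{-\eta n}$. We conclude by Fubini's theorem.
\end{proof}

Countably many of the neighborhoods $\cW$ cover the complement of $\cE$. The Borel--Cantelli lemma thus gives the following known fact \cite{CCE,CYZ}.

\begin{corollary}\label{c:lim}
For Lebesgue almost every $x\in U$, all accumulation points of $(e_n(x))$ belong to $\cE$. In particular $\cE\ne\emptyset$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thB}]
The complement of $\cV$ is compact, so finitely many of the neighborhoods $\cW$ cover it. This proves the estimate.

Suppose that $\cE=\{\mu\}$. Given a continuous $\psi$ and $\delta>0$, take $\cV=\{\nu:|\int\psi\,d\nu-\int\psi\,d\mu|<\delta\}$. For small $\ep$ the random maps lie in $\cU$. Since $\mu^\ep\ll m$, for each sequence $g$ of such maps and $\mu^\ep$-almost every $x$ we have $e_n^g(x)\in\cV$ for all large $n$. By stationarity, the mean of $\int\psi\,de^g_n(x)$ over $(g,x)$ is $\int\psi\,d\mu^\ep$. Fatou's lemma gives $|\int\psi\,d\mu^\ep-\int\psi\,d\mu|\le\delta$.
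\end{proof}

\section{Equilibrium states and physical measures}\label{s:eq}

In this section $f|\Lambda$ is transitive, that is, it has a dense forward orbit. We use the following theorem of Ledrappier and Young \cite[Theorem A and Corollary 6.1.4]{LY}, which holds in class $C^{1+\alpha}$ by Brown \cite{Br}.

\begin{theorem}\label{t:LY}
If an ergodic measure $\mu$ has a positive exponent and satisfies the entropy formula, then its conditional measures on unstable manifolds are equivalent to volume.
\end{theorem}

For such a measure and $\mu$-almost every $x$, it follows that almost every point of the unstable manifold $W^u(x)$ lies in $B(\mu)\cap\supp\mu$. In particular $W^u(x)\subset\supp\mu$.

\subsection{Full support}

\begin{lemma}\label{l:supp}
Let $\mu\in\cE$ be ergodic with $\mu(N_F)<1$. There is $r>0$ such that $\mu$-almost every $x$ is the center of a disk $W_x\subset W^u(x)$ of radius $r$, tangent to $F$, almost all of whose points lie in $B(\mu)$. Moreover $\supp\mu=\Lambda$.
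\end{lemma}

\begin{proof}
By Lemma \ref{l:exp}, $W^u(x)$ has dimension $d_F$. Its tangent vectors shrink under backward iteration, so they lie in $F$ by (N). Choose a small $r$ such that the closed intrinsic ball of radius $Kr$ about $x$ in $W^u(x)$ is compact for a set of $x$ of positive measure. By (N), the $n$th image of this ball contains the ball of radius $r$ about $f^nx$. Ergodicity and Theorem \ref{t:LY} give the first assertion.

Let $S=\supp\mu$ and let $\delta$ be small. Some $z\in\Lambda$ with dense forward orbit lies within $\delta$ of a typical point $x$. Lemma \ref{l:peano} joins $z$ to $W_x\subset S$ by an $E$-curve of length at most $C\delta$. By \eqref{eq:len}, the whole forward orbit of $z$ stays within $KC\delta$ of $S$. So all of $\Lambda$ is within $KC\delta$ of $S$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Attractors with a contracting point}

The key observation is that domination forces $E$ to contract for the measures which do not expand $F$. Once almost every orbit is known to contract $E$, we can argue as Bonatti and Viana do in the mostly contracting case \cite{BV}.

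\begin{proposition}\label{p:contr}
Suppose that $N_E\ne\Lambda$. If $\mu\in\cE$ is ergodic and $\mu(N_F)<1$, then $\mu$ is hyperbolic and $m(U\setminus B(\mu))=0$.
\end{proposition}

\begin{proof}
We claim that $\nu(\Omega)>0$ for \emph{every} $\nu\in\cE$. We may assume that $\nu$ is ergodic. If $\nu(N_F)<1$, then $\nu$ has full support by Lemma \ref{l:supp}, so it charges $\Omega$. If $\nu(N_F)=1$, then $\nu$ has a zero exponent along $F$. By domination its exponents along $E$ are negative, and Lemma \ref{l:exp} gives $\nu(\Omega)>0$. This proves the claim. In particular $\mu$ is hyperbolic.

Write $\Omega$ as an increasing union of open sets $\Omega_k$ with compact closures in $\Omega$. Let $z$ be a point as in Corollary \ref{c:lim}. The increasing open sets $\{\nu:\nu(\Omega_k)>1/k\}$ cover the compact set of accumulation points of $(e_n(z))$. So the orbit of $z$ visits some $\Omega_k$ with positive lower frequency. Apply Lemma \ref{l:exp} to a compact neighborhood of $\overline{\Omega_k}$ in $\Omega$, and use \eqref{eq:len}. We obtain $\delta(z)>0$ such that every $E$-curve of length at most $\delta(z)$ through a forward iterate of $z$ shrinks exponentially under iteration.

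By Lemma \ref{l:supp} there is a countable set $X$ of $\mu$-typical points which is dense in $\Lambda$. For $x\in X$, the set $Y_x=W_x\setminus B(\mu)$ has zero volume in $W_x$. Since $f^iz$ approaches $\Lambda$, Lemma \ref{l:peano} joins some $f^iz$ to a point $y$ of some $W_x$, $x\in X$, by an $E$-curve of length at most $\min\{\delta(z),\rho/(4K)\}$. If $z\notin B(\mu)$, then $y\notin B(\mu)$, and so $f^iz\in Y_x^s$.

Thus, up to a null set, $U\setminus B(\mu)$ is contained in $\bigcup_{i\ge0}\bigcup_{x\in X}f^{-i}(Y^s_x)$. This set is null by Lemma \ref{l:ac}.
\end{proof}

\subsection{Attractors without $E$-curves}

When $N_E=\Lambda$, every invariant measure has a zero exponent. We show that distances \emph{between points of $\Lambda$} nevertheless contract exponentially along typical orbits. The counting argument at the end of Step 3 is an elementary form of the principle of \cite{LY} that neutral directions carry no entropy.

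\begin{proposition}\label{p:thin}
If $N_E=\Lambda$ and $\Lambda$ contains no nonconstant $E$-curve, then $\cE$ has exactly one element.
\end{proposition}

\begin{proof}
By domination $F$ is uniformly expanded. So every $x\in\Lambda$ has local unstable manifolds $W^u_\delta(x)\subset\Lambda$.

\smallskip
\emph{Step 1: product structure.} The diameter of $f^n\gamma$ tends to zero uniformly over $E$-curves $\gamma$ of length at most $1$. Otherwise, by \eqref{eq:len} and the Arzel\`a--Ascoli theorem, some sequence $f^{n_k}\gamma_k$ with $n_k\to\infty$ converges to a nonconstant Lipschitz curve in $\Lambda$. This curve is tangent to $E$, because the derivatives converge weakly.

For $y,y'\in\Lambda$ write $d_n=\dist(f^ny,f^ny')$. Fix a small $\rho_1\le\rho/4$ and call the pair \emph{stable} if $d_n\le\rho_1$ for all $n\ge0$. If $y$ and $y'$ are close, Lemma \ref{l:peano} joins $y$ to a point $[y,y']\in W^u_{\rm loc}(y')$ by an $E$-curve of length at most $Cd_0$. Distinct points of $W^u_{\rm loc}(y')$ separate to a definite distance, so $[y,y']$ is the only one whose forward orbit follows that of $y$. In particular $[y,y']=y'$ for a stable pair. Hence there is $K_1\ge1$ such that
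\begin{equation}\label{eq:st}
d_n\le K_1d_0\quad\text{and}\quad d_n\to0,\quad\text{uniformly over stable pairs.}
\end{equation}

It follows that $f|\Lambda$ is expansive and has canonical coordinates. A transitive homeomorphism with these properties has the shadowing property and dense periodic points, and it cyclically permutes finitely many disjoint pieces on which an iterate is topologically mixing \cite{Om,AH}. Passing to this iterate and one piece, we may assume that $f|\Lambda$ is mixing. Then the stable and unstable sets of each periodic point are dense in $\Lambda$.

\smallskip
\emph{Step 2: slow pairs remain slow.} Let $s_1\ge s_2\ge\cdots$ denote singular values, with $s_{d_E+1}=0$. Let $j$ be the largest index such that
\[
b=\inf\{s_j(Df^n|E(x)):x\in\Lambda,\ n\ge0\}>0.
\]
We have $j\ge1$ because $N_E=\Lambda$, and $b\le1$. Put $\tau=b/(4KK_1)$ and $\ep=b\tau/(12K^2)$. By maximality of $j$ there are $N\ge1$ and a nonempty open set $O\subset\Lambda$ on which $s_{j+1}(Df^N|E)<\ep$.

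Let $y\in O$, $v\in E(y)$ and $n\ge N$. Let $\Pi$ be the orthogonal projection of $E(y)$ onto the first $j$ singular directions of $Df^N|E(y)$. Then $\|Df^n(I-\Pi)\|\le K\ep$, so $s_j(Df^n\Pi)\ge b-K\ep$. Therefore $\|Df^nv\|\ge b\|\Pi v\|-2K\ep\|v\|$. Since $\|Df^Nv\|\le K\|\Pi v\|+\ep\|v\|$, we get
\begin{equation}\label{eq:lin}
\|Df^nv\|\ge\frac bK\|Df^Nv\|-3K\ep\|v\|.
\end{equation}

For a stable pair put $w_n=\exp_{f^ny}^{-1}(f^ny')$. By \eqref{eq:st}, $w_{n+1}=Df\,w_n+O(d_0^{1+\alpha})$. The $F$-components of the $w_n$ are bounded, so solving the recursion backwards shows that they are $O(d_0^{1+\alpha})$. By (N), the $E$-component of $w_n$ is $Df^nv+O(nd_0^{1+\alpha})$, where $v$ is that of $w_0$. So \eqref{eq:lin} gives
\[
d_n\ge\frac bKd_N-\Big(\frac{b\tau}{4K}+Cnd_0^\alpha\Big)d_0\qquad(y\in O,\ n\ge N).
\]

Call a stable pair \emph{slow} if $y\in O$ and $d_N>\tau d_0$. This is an open condition among stable pairs. Put $\sigma=b\tau/(8KC)$. If the pair is slow, $n\ge N$ and $nd_0^\alpha\le\sigma$, then the last inequality shows that both $d_n$ and $d_{n+N}$ exceed $\frac b{2K}d_N=2\tau K_1d_N$. Since $d_n\le K_1d_N$, we have proved:
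\begin{itemize}
\item[$(*)$] \emph{If $(y,y')$ is slow, $n\ge N$ and $nd_0^\alpha\le\sigma$, then $d_n\ge\tau^2d_0$. If also $f^ny\in O$, then $(f^ny,f^ny')$ is slow.}
\end{itemize}

\smallskip
\emph{Step 3: small pairs are contracted.} Fix $p\in O$ and $P\ge N$ with $f^Pp=p$. Fix $\delta\ll\rho_1$ such that the $4\delta$-ball about $p$ in $\Lambda$ lies in $O$, and let $O'$ be the $2\delta$-ball. We claim that there is $s_0>0$ such that
\begin{equation}\label{eq:claim}
d_N\le2\tau d_0\quad\text{for all stable pairs with $y\in O'$ and $d_0\le s_0$.}
\end{equation}
Suppose that this fails for a pair $(y,y')$ with $s=d_0$ very small.

We first move the pair to the stable set of $p$. Let $W^s_\delta(p)$ be the set of points of $\Lambda$ whose forward orbits stay within $\delta$ of that of $p$. By Step 1 and compactness, there is $n_0\ge N$ such that every disk $W^u_\delta(x)$ meets $f^{-n_0}W^s_\delta(p)$. Take $n_1=\lceil C'\log(1/s)\rceil$, with $C'$ a large constant, and choose $z,z'$ with
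\[
f^{n_1}z\in W^u_\delta(f^{n_1}y)\cap f^{-n_0}W^s_\delta(p),\qquad f^{n_1}z'=[f^{n_1}z,f^{n_1}y'].
\]
Then $(z,z')$ is stable, and $z,z'$ are within $s^2$ of $y,y'$. So $(z,z')$ is slow. Since $(n_0+n_1)(2s)^\alpha\le\sigma$ for small $s$, its image $(q,q')$ under $f^{n_0+n_1}$ is slow by $(*)$. Here $q\in W^s_\delta(p)$ and $\dist(q,q')\le2K_1s$.

Replace $q,q'$ by $[q,w],[q',w']$, where $w,w'$ are points of the unstable set of $p$ very close to $q,q'$. The pair remains slow, and now $q,q'\in W^s_{2\delta}(p)$ are homoclinic to $p$. So there is $G$ such that their full orbits visit $O'$ in every $G$ consecutive iterates. By $(*)$, all the pairs $(f^{iP}q,f^{iP}q')$, $i\ge0$, are slow. Passing to one of them, we may assume by \eqref{eq:st} that $\Delta=\dist(q,q')>0$ satisfies $(N+2G)(2K_1\Delta)^\alpha\le\sigma$.

We now build a horseshoe. Let $L$ be a large multiple of $P$. Given $a\in\{q,q'\}^\ZZ$, concatenate the orbit segments $f^{-L}a_i,\dots,f^{L-1}a_i$, placing $a_i$ at time $2Li$. The jumps of this pseudo-orbit tend to zero as $L\to\infty$. So it is shadowed, as closely as we wish, by the orbit of a point $x_a\in\Lambda$. Fix $L$ so large that the following hold.
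\begin{itemize}
\item The orbit of $x_a$ visits $O$ in every $2G$ consecutive iterates.
\item If $a_i=q$, $a'_i=q'$ and $a_l=a'_l$ for all $l>i$, then $(f^{2Li}x_a,f^{2Li}x_{a'})$ is a slow pair with $\Delta/2\le d_0\le2\Delta$.
\end{itemize}

By $(*)$, such a pair is slow again at a sequence of times with gaps between $N$ and $N+2G$. Fix $R\ge N$. By \eqref{eq:st}, after a time depending only on $R$ we may apply $(*)$ with gaps between $R$ and $R+2G$ instead. Each gap reduces the distance by a factor no smaller than $\tau^2$. Using \eqref{eq:st} for the intermediate times, we find
\[
d_n\ge c_R\,\tau^{2n/R}\qquad(n\ge0),
\]
with $c_R>0$ independent of $a$, $a'$ and $i$.

Consider the $2^k$ points $x_a$ such that $a_i=q$ for all $i\notin[-k,-1]$. Their mutual distances are at least $c_R\tau^{4Lk/R}$. Hence $2^k\le C(c_R\tau^{4Lk/R})^{-\dim M}$ for all $k$. This is false when $R$ is large, and \eqref{eq:claim} follows.

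\smallskip
\emph{Step 4: uniqueness.} We have $2\tau K_1\le1/2$. So, as in Lemma \ref{l:exp}, \eqref{eq:st} and \eqref{eq:claim} show that $d_n\to0$ exponentially for every stable pair whose first point visits $O'$ with positive lower frequency.

Let $\mu,\mu'\in\cE$ be ergodic. Both have full support by Lemma \ref{l:supp}. Take typical points $x$ for $\mu$ and $x'$ for $\mu'$ very close to each other, and a small disk $D\subset W_{x'}$ about $x'$. Almost every $z\in D$ lies in $B(\mu')$, so it visits $O'$ with positive lower frequency and is exponentially asymptotic to $[z,x]\in W_x$. By Lemma \ref{l:ac}, $[z,x]\in B(\mu)$ for almost every such $z$. Hence $\mu=\mu'$.
\end{proof}

\subsection{Proof of Theorem \ref{thA}}

If every ergodic $\nu\in\cE$ satisfies $\nu(N_F)=1$, then so does every $\nu\in\cE$, and (b) holds by Corollary \ref{c:lim}.

Otherwise take an ergodic $\mu\in\cE$ with $\mu(N_F)<1$. By Lemma \ref{l:exp}, Theorem \ref{t:LY} and Lemma \ref{l:supp}, it is an SRB measure with $d_F$ positive exponents and support $\Lambda$. If $N_E\neq\Lambda$, it is hyperbolic and its basin has full measure by Proposition \ref{p:contr}. If $N_E=\Lambda$, it is not hyperbolic, and its basin has full measure by Proposition \ref{p:thin} and Corollary \ref{c:lim}. Thus (a) holds. Since distinct measures have disjoint basins, there is only one such $\mu$. Lemma \ref{l:exp} shows that (a) excludes (b).

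For the last assertion, suppose that an ergodic $\nu\in\cE$ has $\nu(N_F)=1$. Then $\int\varphi\,d\nu>0$, so $\nu$ has a positive exponent. By Theorem \ref{t:LY}, the set $\supp\nu\subset N_F$ contains an unstable manifold of positive dimension, and hence a $C^{1+\alpha}$ arc tangent to $F$. This is excluded by hypothesis. As $\cE\neq\emptyset$, we conclude that (a) holds and $\cE=\{\mu\}$. \qed

\section{A transitive attractor without physical measures}\label{s:cex}

We realize a random walk in a quasi-periodic environment as a smooth attractor. Such walks were studied in \cite{Si2,CG}. Erratic behavior for Liouville frequencies was found in \cite{DFS}, and failure of unique ergodicity in \cite{Cz}. We need time averages to diverge for almost every starting point. To get this we combine Sinai's localization in valleys \cite{Si1} with Yoccoz's idea of interlacing the frequencies of different coordinates \cite{Yo}.

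\subsection{The random walk}

Given $\beta\in\RR^d$, $\xi:\TT^d\to[-\frac12,\frac12]$ and $\theta\in\TT^d$, consider the walk on $\ZZ$ which starts at $0$, moves from $k$ to $k\pm1$ with probability
\begin{equation}\label{eq:walk}
p^\pm_k=\frac{4\pm2\xi(\theta+k\beta)}{11},
\end{equation}
and stays at $k$ with probability $3/11$.

\begin{proposition}\label{p:walk}
For each $r\ge2$ there are $d$, a vector $\beta\in\RR^d$ with $1,\beta_1,\dots,\beta_d$ rationally independent and $0<\beta_1\le1/8$, and a $C^r$ function $\xi$ of period $1/2$ in $\theta_1$, such that:
\begin{enumerate}
\item the walk is recurrent for almost every $\theta$;
\item if $\theta$ is uniformly distributed, then with positive probability there are arbitrarily large $T$ for which the walk spends at least $3T/4$ of its first $T$ steps in some interval of length $1/(8\beta_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
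\emph{Step 1: the environment.} Choose $d$ with $(6/5)^d>2r+1$, and let $\ell$ be large. Below, implied constants do not depend on $\ell$ or on the indices $n,N$, and $o(\cdot)$ refers to $\ell\to\infty$, uniformly in $n,N$.

Put $\ell_n=\lceil\ell(6/5)^n\rceil$, $q_1=\dots=q_d=1$ and $q_{n+d}=2^{\ell_n}q_n$. Let $i(n)\in\{1,\dots,d\}$ be the residue of $n$ modulo $d$, and define
\[
2\beta_i=\sum_{i(n)=i}\frac1{q_{n+d}},\qquad \frac1{L_n}=\sum_{j\ge1}\frac{q_n}{q_{n+jd}}.
\]
Then $2q_n\beta_{i(n)}\equiv1/L_n \pmod 1$ and $\beta_1=1/(2L_1)$. Also $L_n\asymp2^{\ell_n}$, so $L_{n+1}\asymp L_n^{6/5}$. The ratios $q_{n+1}/q_n$ are integers tending to infinity. So $\sum_nk_{i(n)}/q_{n+d}$ is not an integer for any nonzero $k\in\ZZ^d$, which gives rational independence. Finally $\log_2q_n\le\ell(6/5)^n/((6/5)^d-1)+n$, so $\sum_nq_n^rL_n^{-1/2}<\infty$ by the choice of $d$.

For phases $\omega=(\omega_n)$ in $\TT$ put
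\[
u_n(\theta)=L_n^{1/2}\sin^2\pi(2q_n\theta_{i(n)}+\omega_n),\qquad
\phi(\theta)=\sum_{n\ge1}\big(u_n(\theta)-u_n(\theta-\beta)\big).
\]
The $n$th term is $O(L_n^{-1/2})$ and has $C^r$ norm $O(q_n^rL_n^{-1/2})$. So $\xi=-2\tanh(\phi/2)$ is $C^r$, has period $1/2$ in $\theta_1$, and satisfies $|\xi|\le|\phi|\le1/2$. We have $p_k^-/p_k^+=e^{\phi(\theta+k\beta)}$. Hence the bond $(k,k+1)$ has resistance $e^{V(k)}$, where
\[
V(t)=\sum_{n\geq1}\big(v_n(t)-v_n(0)\big),\qquad v_n(t)=L_n^{1/2}\sin^2\pi(t/L_n+\omega_n'),
\]
and $\omega'_n=\omega_n+2q_n\theta_{i(n)}$. The walk is reversible for a measure $\varpi(k)\asymp e^{-V(k)}$. We choose the $\omega_n$ independent and uniform. Then so are the $\omega'_n$, for each $\theta$.

\smallskip
\emph{Step 2: nested valleys.} Fix $N$, and for $n\le N+1$ put
\[
V_n=\sum_{j=n}^Nv_j+\sum_{j>N}\big(v_j-v_j(0)\big).
\]
Then $V_1-V$ is constant, $V_n=v_n+V_{n+1}\ge V_{n+1}$, and the $i$th derivative of $V_n$ is $O(L_n^{1/2-i})$ for $i=1,2,3$.

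With probability $1/4$, the function $v_N$ has a zero $t_N$ with $|t_N|\le L_N/8$. Assume this, and let $I=[t_N-L_N/2,t_N+L_N/2]$. Then
\begin{equation}\label{eq:top}
V_1=v_N+o(L_N^{1/2})\quad\text{on }I.
\end{equation}
Almost surely this happens for infinitely many $N$. So $V$ is unbounded above on both half-lines, and the walk is recurrent.

We select a zero $t_n$ of each $v_n$, $n\le N$, by downward induction. Given $t_n$, let $J_n=[t_n-L_n/8,t_n+L_n/8]$. On $J_n$ we have $V_n''\asymp L_n^{-3/2}$. So $V_n$ attains its minimum $m_n$ over $J_n$ at a critical point $s_n$, and $|s_n-t_n|=o(L_n)$. Let $t_{n-1}$ be the zero of $v_{n-1}$ nearest to $s_n$. Then $J_{n-1}\subset J_n$.

The point $s_{n+1}$ depends only on the phases of index greater than $n$. Put $\eta_n=L_n^{-1/50}$. With conditional probability at least $1-2\sum\eta_n\ge1/2$ we therefore have
\begin{equation}\label{eq:notie}
|t_n-s_{n+1}|\le(\tfrac12-\eta_n)L_n\qquad(1\le n<N).
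\end{equation}
Assume this too. Let $g_n=\frac12V_{n+1}''(s_{n+1})L_n^2\asymp L_n^{1/5}$. Since $L_n^3L_{n+1}^{-5/2}=O(1)$, Taylor's formula gives
\[
V_{n+1}(s_{n+1}+yL_n)=m_{n+1}+g_ny^2+O(1)\qquad(|y|\le1).
\]
In particular
\begin{equation}\label{eq:mn}
m_n\le V_n(t_n)=V_{n+1}(t_n)\le m_{n+1}+g_n(\tfrac12-\eta_n)^2+O(1).
\end{equation}

Let $t\in J_{n+1}\setminus J_n$. If $|t-s_{n+1}|\ge L_n/2$, convexity gives $V_{n+1}(t)\ge m_{n+1}+g_n/4-O(1)$. Otherwise \eqref{eq:notie} shows that $t$ is at least $\eta_nL_n$ away from all zeros of $v_n$, so $v_n(t)\ge4\eta_n^2L_n^{1/2}\ge g_n$. In both cases \eqref{eq:mn} yields
\[
V_n(t)\ge m_{n+1}+g_n/4-O(1)\ge m_n+cL_n^{9/50}.
\]
Summing \eqref{eq:mn} gives $m_1\le m_n+O(L_n^{1/6})$. As $9/50>1/6$, we obtain $V_1\ge m_1+L_n^{1/6}$ on $J_{n+1}\setminus J_n$. By \eqref{eq:top}, also $V_1\ge m_1+L_N^{1/6}$ on $I\setminus J_N$. Let $k_*\in J_1$ be the integer nearest to $s_1$. Since $\sum_nL_{n+1}\exp(-L_n^{1/6})=o(1)$, we conclude that
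\begin{equation}\label{eq:conc}
\sum_{k\in I\setminus J_1}\varpi(k)=o(\varpi(k_*)).
\end{equation}

\smallskip
\emph{Step 3: localization.} Let $T$ be the exit time from $I$; then $T\ge3L_N/8$. Both $0$ and $k_*$ lie in $J_N$. By \eqref{eq:top}, the resistance between them is at most $L_N\exp(0.2L_N^{1/2})$, while the resistance from either of them to each end of $I$ is at least $\exp(0.9L_N^{1/2})$. So the walk started at either point hits the other before leaving $I$ with probability $1-o(1)$.

Let $\mathsf G(k)$ be the expected number of visits to $k$ before $T$. By reversibility,
\[
\mathsf G(k)=\frac{\varpi(k)}{\varpi(0)}\;\mathbb P_k(\text{hit $0$ before leaving }I)\;\mathsf G(0).
\]
So, by \eqref{eq:conc}, the expected time spent outside $J_1$ before $T$ is $o(\mathsf G(k_*))$. By Markov's inequality this time is at most $\mathsf G(k_*)/6$ with probability $1-o(1)$. Given that $k_*$ is hit, the number of visits to it is geometric with mean at least $\mathsf G(k_*)$. It is thus at least $\mathsf G(k_*)/2$ with probability at least $1/2$.

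Hence, with probability at least $1/4$, the walk spends at least $3T/4$ of its first $T$ steps in $J_1$. This interval has length $L_1/4=1/(8\beta_1)$. Including the choice of $(\omega,\theta)$, the event has probability at least $1/32$ for every $N$. So with probability at least $1/32$ it occurs for infinitely many $N$. By Fubini's theorem, some $\omega$ satisfies both (1) and (2).
\end{proof}

\subsection{An expanding map of a graph}

Let $\Gamma$ be the graph with vertex set $\ZZ$ and, for each $k$, two oriented edges of \emph{level} $k$: the edge $a_k$ from $k$ to $k+1$, and the edge $b_k$ from $k+1$ to $k$. Each edge is parametrized by $x\in[0,1]$. Let $\varsigma$ be the translation of $\Gamma$ by one level. Consider the paths
\[
A_k=a_{k+1}b_{k+1}a_{k+1}b_{k+1},\qquad B_k=b_{k-1}a_{k-1}b_{k-1}a_{k-1},
\]
\[
w(a_k)=a_k\,A_k\,b_k\,B_k\,a_k,\qquad w(b_k)=A_k\,b_k\,a_k\,b_k\,B_k.
\]
The path $w(e)$ has $11$ edges and the same endpoints as $e$. It begins and ends with an edge of type $a$. Let $G_*$ map each edge $e$ onto $w(e)$ with constant slope $11$.

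Fix a smooth $\chi:[0,1]\to[0,1]$ equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. We define a map $G_\theta$ which also takes $e$ onto $w(e)$, by prescribing the derivatives of its eleven inverse branches. Let $e$ have level $k$ and write $\xi=\xi(\theta+k\beta)$. On the four edges of $A_k$ these derivatives are, in order,
\[
\frac{1+\xi\chi}{11},\qquad\frac{1+\xi}{11},\qquad\frac{1+\xi(1-\chi)}{11},\qquad\frac1{11}.
\]
On the edges of $B_k$ they are the same with $-\xi$ in place of $\xi$. On the other three edges they equal $1/11$.

These functions match at the junctions and their integrals add up to $1$. So on each edge $G_\theta$ is $C^r$ in $(x,\theta)$ and has slope greater than $7$. Moreover $G_\theta=G_*\circ H_\theta$, where $H_\theta$ is a diffeomorphism of each edge which is the identity within $1/33$ of the endpoints. We have $H_\theta\circ\varsigma=\varsigma\circ H_{\theta+\beta}$.

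The derivatives of the inverse branches from a given edge into $e$ add up to a constant. Hence, for $y$ uniform in $a_0$, the point $G_\theta^ny$ is uniform in its edge, conditionally on the edges visited so far. It follows that \emph{the level of $G^n_\theta y$ is exactly the walk \eqref{eq:walk}}.

The iterates of any interval eventually cover any given edge. If the walk is recurrent, then $G_\theta$ is ergodic for Lebesgue measure on $\Gamma$. Indeed, an invariant set of positive measure has a density point which returns infinitely often to level $0$. By bounded distortion the set contains almost all of an edge, and hence almost all of $\Gamma$.

\subsection{The attractor}

We thicken the graph in the manner of Williams \cite{Wi}. In $\RR\times\mathbb C\times\RR$ let $\BB$ be the open ball of radius $2$ about the origin. Let $\BB_a$ and $\BB_b$ be the open balls of radius $1/2$ about $(1,0,0)$ and $(-1,0,0)$. With $\eta=1/100$, put
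\[
X=\big((-\eta,\eta)\times\BB\big)\cup\big((0,1)\times\BB_a\big)\cup\big((0,1)\times\BB_b\big)\subset\TT\times\RR^4.
\]
We call these three sets the block and the two tubes. Let $\tilde X$ be the $\ZZ$-cover of $X$ which has one block for each vertex of $\Gamma$ and one tube for each edge. We write $\varsigma$ for its deck translation too. The \emph{fiber} over the point $x$ of an edge is $\{x\}\times\BB$, in the adjacent block, if $x$ is within $\eta$ of an endpoint. Otherwise it is the slice of the tube at $x$.

Choose a smooth $s:X\to[-1,1]$ as follows. On the block, $s=1$. On each tube $s$ depends only on $x$, and it is $1$ or $-1$ according as $G_*$ takes $x$ to an edge of type $a$ or $b$, except where $11x$ is within $\eta/2$ of one of $1,\dots,10$. This is consistent because each $w(e)$ begins and ends with type $a$. Define
\[
S(x,z_1,z_2,z_3)=\Big(11x,\ s+\frac{z_3}{100},\ \frac{e^{2\pi ix}}4+\frac{z_2}{100},\ \frac{z_1}{100}\Big).
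\]
Then $S$ is a local diffeomorphism and $S(X)$ is relatively compact in $X$. It is injective. Indeed, the first and third coordinates of the image determine $x$ and $z_2$, because $\frac12\sin\frac\pi{11}>\frac4{100}$. The last coordinate determines $z_1$, hence $s$, and then the second determines $z_3$.

The map $S$ lifts to an embedding $\tilde S$ of $\tilde X$ which commutes with $\varsigma$ and takes the fiber over $y$ into the fiber over $G_*y$. Let $H_\theta$ act on the coordinate $x$ of the tubes, and trivially on the blocks. Define
\[
M=(\tilde X\times\TT^d)\big/\big((\varsigma u,\theta)\sim(u,\theta+\beta)\big),\qquad f[u,\theta]=[\tilde SH_\theta u,\theta].
\]
Then $f$ is a $C^r$ embedding of $M$ onto a relatively compact open set $U$, and $f(\overline U)\subset U$. It takes the fiber over $(y,\theta)$ into the fiber over $(G_\theta y,\theta)$, contracting it by the factor $1/100$.

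\begin{proof}[Proof of Theorem \ref{thC}]
\emph{Condition \textup{(N)}.} In the local coordinates $(x,z,\theta)$, the derivative acts by
\[
\dot x'=\partial_xG\,\dot x+\partial_\theta G\,\dot\theta,\qquad |\dot z'|\le\frac{|\dot z|}{100}+C(|\dot x|+|\dot\theta|),\qquad\dot\theta'=\dot\theta,
\]
with $\partial_xG>7$. For each $\dot\theta$, exactly one value of $\dot x$ has bounded forward iterates. It is given by a uniformly convergent series, and $|\dot x|\le C|\dot\theta|$. This relation, with $\dot z$ free, defines a continuous invariant hyperplane field $E$ on which the iterates of $Df$ are uniformly bounded. Inside $\{\dot\theta=0\}$, the cone criterion gives a uniformly expanded invariant line field $F$ over $\Lambda$. So $E\oplus F$ is dominated, (N) holds, and $N_F=\emptyset$.

\emph{Transitivity.} Let $O_1,O_2$ be open sets meeting $\Lambda$. The set $O_1\cap\Lambda$ contains an unstable arc, along which $\theta$ is constant. Since fibers are contracted, there are $n$ and $(y,\theta')$ such that $f^{-n}O_2$ contains the whole fiber over $(y,\theta'')$ for all $\theta''$ near $\theta'$. Choose $k$ with $\theta+k\beta$ near $\theta'$. Some iterate of the arc meets the fiber over $(\varsigma^ky,\theta)\sim(y,\theta+k\beta)$, so a later iterate meets $O_2$.

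\emph{Divergence.} Choose a continuous $h:\Gamma\to\RR$ with $h\circ\varsigma=h+1$ which equals $k$ within $\eta$ of the vertex $k$ and takes values in $[k,k+1]$ on the edges of level $k$. Then $\Theta=\theta_1+h(y)\beta_1$ is a well defined continuous map $M\to\TT$.

Suppose that $(e_n)$ converges on a set of positive volume. Then for a set of $(y,\theta)$ of positive measure, the sequence $\theta_1+h(G_\theta^ny)\beta_1$ has a limit distribution $\nu_{y,\theta}$ on $\TT$. This set and the function $\nu_{y,\theta}$ are invariant under $G_\theta$ and under the identification $\sim$. For almost every $\theta$ the map $G_\theta$ is ergodic, by Proposition \ref{p:walk}(1). The rotation by $\beta$ is ergodic as well. So the limit exists almost everywhere and equals a fixed measure $\nu$.

The map $G_\theta$ does not change when $1/2$ is added to $\theta_1$. Hence $\nu$ is invariant under the half-turn, and every closed arc of length $1/4$ has $\nu$-measure at most $1/2$.

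On the other hand, an interval of levels of length $1/(8\beta_1)$ confines $\Theta$ to an arc of length $1/8+\beta_1\le1/4$. By Proposition \ref{p:walk}(2) and compactness of the circle, some closed arc of length $1/4$ has $\nu$-measure at least $3/4$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAV} J.~F. Alves, V.~Ara\'ujo and C.~H. V\'asquez. Stochastic stability of diffeomorphisms with dominated splitting. arXiv:math/0404160.

\bibitem{ABV} J.~F. Alves, C.~Bonatti and M.~Viana. SRB measures for partially hyperbolic systems whose central direction is mostly expanding. \emph{Invent. Math.} 140 (2000), 351--398.

\bibitem{ADLP} J.~F. Alves, C.~L. Dias, S.~Luzzatto and V.~Pinheiro. SRB measures for partially hyperbolic systems whose central direction is weakly expanding. \emph{J. Eur. Math. Soc.} 19 (2017), 2911--2946.

\bibitem{AH} N.~Aoki and K.~Hiraide. \emph{Topological theory of dynamical systems}. North-Holland, 1994.

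\bibitem{AP} V.~Ara\'ujo and V.~Pinheiro. Multidimensional non-uniform hyperbolicity, robust exponential mixing and the basin problem. Preprint.

\bibitem{AT} V.~Ara\'ujo and A.~Tahzibi. Physical measures at the boundary of hyperbolic maps. arXiv:math/0409391.

\bibitem{BLT} X.~Bai, W.~Lin and X.~Tian. Pesin's entropy formula on attractors with continuous invariant splittings. arXiv:2610.32820.

\bibitem{BV} C.~Bonatti and M.~Viana. SRB measures for partially hyperbolic systems whose central direction is mostly contracting. \emph{Israel J. Math.} 115 (2000), 157--193.

\bibitem{Br} A.~Brown. Smoothness of stable holonomies inside center-stable manifolds. \emph{Ergodic Theory Dynam. Systems} 42 (2022); arXiv:1608.05886.

\bibitem{CM} Y.~Cao and Z.~Mi. Physical measures for partially hyperbolic systems with $u$-definite subbundles. arXiv:2610.24743.

\bibitem{CCE} E.~Catsigeras, M.~Cerminara and H.~Enrich. The Pesin entropy formula for $C^1$ diffeomorphisms with dominated splitting. \emph{Ergodic Theory Dynam. Systems} 35 (2015); arXiv:1209.5784.

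\bibitem{CG} J.-P. Conze and Y.~Guivarc'h. Marches en milieu al\'eatoire et mesures quasi-invariantes pour un syst\`eme dynamique. \emph{Colloq. Math.} 84/85 (2000), 457--480.

\bibitem{CoYo} W.~Cowieson and L.-S. Young. SRB measures as zero-noise limits. \emph{Ergodic Theory Dynam. Systems} 25 (2005), 1115--1138.

\bibitem{CYZ} S.~Crovisier, D.~Yang and J.~Zhang. Empirical measures of partially hyperbolic attractors. \emph{Comm. Math. Phys.} 375 (2020); arXiv:1811.12472.

\bibitem{Cz} K.~Czudek. Simple random walks on higher dimensional tori are mixing and not uniquely ergodic. arXiv:2412.10790.

\bibitem{DFS} D.~Dolgopyat, B.~Fayad and M.~Saprykina. Erratic behavior for 1-dimensional random walks in a Liouville quasi-periodic environment. \emph{Electron. J. Probab.} 26 (2021).

\bibitem{Go} N.~Gourmelon. Adapted metrics for dominated splittings. \emph{Ergodic Theory Dynam. Systems} 27 (2007), 1839--1849.

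\bibitem{HPS} M.~Hirsch, C.~Pugh and M.~Shub. \emph{Invariant manifolds}. Lecture Notes in Math. 583, Springer, 1977.

\bibitem{LY} F.~Ledrappier and L.-S. Young. The metric entropy of diffeomorphisms I. \emph{Ann. of Math.} 122 (1985), 509--539.

\bibitem{Ma} R.~Ma\~n\'e. Contributions to the stability conjecture. \emph{Topology} 17 (1978), 383--396.

\bibitem{Mi} Z.~Mi. Stochastic stability for partially hyperbolic diffeomorphisms with mostly expanding and contracting centers. arXiv:2007.06243.

\bibitem{Om} J.~Ombach. Equivalent conditions for hyperbolic coordinates. \emph{Topology Appl.} 23 (1986), 87--90.

\bibitem{Si1} Ya.~G. Sinai. The limiting behavior of a one-dimensional random walk in a random medium. \emph{Theory Probab. Appl.} 27 (1982), 256--268.

\bibitem{Si2} Ya.~G. Sinai. Simple random walks on tori. \emph{J. Statist. Phys.} 94 (1999), 695--708.

\bibitem{Th} M.~Thaler. Estimates of the invariant densities of endomorphisms with indifferent fixed points. \emph{Israel J. Math.} 37 (1980), 303--314.

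\bibitem{Wi} R.~F. Williams. Expanding attractors. \emph{Publ. Math. IH\'ES} 43 (1974), 169--203.

\bibitem{YC} D.~Yang and Y.~Cao. On Pesin's entropy formula for dominated splittings without mixed behavior. arXiv:1512.08541.

\bibitem{Yo} J.-C. Yoccoz. \emph{Petits diviseurs en dimension 1}. Ast\'erisque 231, 1995.

\end{thebibliography}

\end{document}
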